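\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{exa}{Example}[section]
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\nua}{\nu_\alpha}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\CK}{\mathcal{C}_K^+}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\ve}{\varepsilon}

\title{When do maxima determine the clustering\\ of Markov chain exceedances?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stationary Markov chain on $[0,\infty)$ whose tail chain is a multiplicative random walk with step $\xi_1\not\equiv1$. If the normalized maxima have a Fr\'echet limit of index $\alpha$, then $\E\xi_1^\alpha\le1$. We prove that when $\E\xi_1^\alpha=1$, this limit alone implies that the exceedance point processes converge to a cluster Poisson process. No mixing, regeneration, drift or anticlustering condition is needed, and nothing is assumed about the marginal tail. For every step distribution with $\E\xi_1^\alpha<1$ the implication fails. For chains with a positive recurrent atom we give necessary and sufficient conditions in both cases, which replace the sufficient conditions of Resnick and Zeber.
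\end{abstract}

\section{Introduction}

Large values of a dependent sequence usually arrive in groups. The limit law of the maximum says how often a group occurs, but in general it says neither what a group looks like nor whether different groups are independent. Both pieces of information are carried by the point process
\begin{equation}\label{eq:Nn}
N_n=\sum_{j=0}^\infty\epsilon_{(j/n,\,X_j/b_n)},\qquad b_n\to\infty .
\end{equation}
Convergence of $N_n$ is therefore normally proved under much stronger hypotheses than convergence of maxima. We ask when, for a Markov chain, these extra hypotheses are redundant.

For stationary sequences, the standard approach uses a mixing condition to separate blocks of observations and a local condition to describe one block \cite{HHL,DH}. Basrak and Segers \cite{BS} identified the limit for jointly regularly varying sequences that satisfy a mixing condition and the anticlustering condition of \cite{DH}; see \cite{BT,BPS} for refinements. Kulik, Soulier and Wintenberger \cite{KSW} verify mixing and anticlustering for Markov chains from a geometric drift condition, and show that the usual extremal behaviour can break down without one. Zweim\"uller \cite{Zw} obtains Poisson limits for ergodic systems without classical mixing, from conditions on the dynamics over short times.

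Started from a high state, many Markov chains move like a multiplicative random walk, called the \emph{tail chain} \cite{Sm92,Pe,RZ1,JS}. Let $\xi_1$ be its step. The work closest to ours is that of Resnick and Zeber \cite{RZ}, who combine the tail chain with the cycle method of Rootz\'en \cite{Ro}. Their Theorem 3.1(b) gives a cluster Poisson limit for $N_n$. It assumes a bounded positive recurrent atom, a regeneration distribution with a regularly varying tail of index $-\alpha$, joint regular variation of the extremal component, and three negligibility conditions. These hypotheses force $\E\xi_1^\alpha<1$. They exclude the \emph{critical case} $\E\xi_1^\alpha=1$, which is the case of Kesten's stochastic recursions and ARCH processes \cite{Ke,HRRV}.

Our main result, Theorem~\ref{thm:main}, is that for every stationary chain with a nontrivial tail chain and $\E\xi_1^\alpha=1$,
\[
b_n^{-1}\max_{1\le j\le n}X_j\ \text{ has the Fr\'echet limit } e^{-x^{-\alpha}}
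\quad\Longleftrightarrow\quad N_n\Rightarrow\eta ,
\]
where $\eta$ is the cluster Poisson process built from the two-sided tail chain. The chain need not be irreducible, and $b_n$ is not assumed to be regularly varying. The result applies to chains that are outside the scope of the anticlustering theory (Example~\ref{ex:index}), and it fails for every tail chain with $\E\xi_1^\alpha<1$ (Proposition~\ref{prop:sharp}). In the latter case we keep the atom, and show that exactly one further condition is needed (Theorem~\ref{thm:atom}). In the setting of \cite{RZ}, if the tail chain can move upwards, their four conditions reduce to one inequality for the cycle maximum, which is also necessary (Corollary~\ref{cor:RZ}).

The proof has two parts. In the critical case, gradual climbs from lower levels already account for the whole tail of the maximum, which leaves no room for a second excursion within a cluster. This is shown in Section~\ref{sec:tail}. The same fact makes the conditional rates of clusters at different levels proportional. Comparing levels, we show in Section~\ref{sec:proof} that these rates are deterministic, and this takes the place of mixing.

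\subsection{Notation and conventions}

We write $\epsilon_x$ for the unit mass at $x$, and $\nua$ for the measure on $(0,\infty)$ with $\nua(x,\infty)=x^{-\alpha}$, $\alpha>0$. The class of regularly varying functions of index $\rho$ is $\RV_\rho$. Non-negative continuous functions with compact support in $(0,\infty]$ form $\CK$; they are set to $0$ at $0$. Point processes live on $[0,\infty)\times(0,\infty]$ with the vague topology \cite{Re}, and points of height $0$ are discarded. The symbol $*$ denotes \emph{multiplicative} convolution.

For a Markov chain $\bX=(X_j,j\ge0)$ with kernel $K$, subscripts on $\P$ and $\E$ give the initial state or distribution, and $M_n=\max_{1\le j\le n}X_j$. We put $\inf\varnothing=\infty$, and a term evaluated at an infinite stopping time is $0$. A sequence that tends to infinity \emph{slowly enough} is one obtained by a diagonal argument from countably many limit relations.

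\section{Tail chain approximation and the extremes of a segment}\label{sec:tail}

\subsection{Tail chain approximation}

Throughout, $K$ is a kernel on $[0,\infty)$ and $G\neq\epsilon_1$ is a probability distribution on $[0,\infty)$ such that
\[
K(t,t\,\cdot)\Rightarrow G\qquad\text{as }t\to\infty .
\]
As in \cite{RZ1}, we write $K\in D(G)$. An atom of $G$ at $0$ is allowed.

We construct the chain and its tail chain together. Let $U_1,U_2,\dots$ be i.i.d.\ uniform variables, independent of $X_0$, and let $\mathcal F_j=\sigma(X_0,U_1,\dots,U_j)$. Let $\psi(x,\cdot)$ and $G^\leftarrow$ be the quantile functions of $K(x,\cdot)$ and $G$. Put
\[
X_j=\psi(X_{j-1},U_j),\qquad \xi_j=G^\leftarrow(U_j),\qquad \xi(j)=\xi_1\cdots\xi_j,\quad \xi(0)=1 .
\]
Since $\psi(x,u)/x\to G^\leftarrow(u)$ for almost every $u$, induction on $j$ gives
\begin{equation}\label{eq:couple}
\lim_{x\to\infty}\P_x\bigl[\xi(j-1)>0,\ |X_j/x-\xi(j)|>\ve\bigr]=0,\qquad j\ge1,\ \ve>0 .
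\end{equation}
For a stopping time $\rho$, write $\xi^\rho(j)=\xi_{\rho+1}\cdots\xi_{\rho+j}$. On $\{\rho<\infty\}$ this is a copy of $\xi(\cdot)$, independent of $\mathcal F_\rho$.

Let $W=\sup_{j\ge0}\xi(j)$, with distribution $\omega$, and let $p=\P[W=1]$. Let $\chi$ be the first value of $\xi(\cdot)$ that exceeds $1$, with $\chi=0$ if there is none. The restriction $G_+$ of the distribution of $\chi$ to $(1,\infty)$ has mass $1-p$, and
\begin{equation}\label{eq:ladder}
\omega=p\,\epsilon_1+G_+*\omega .
\end{equation}

\subsection{The limiting cluster}

The construction in this subsection is known. The backward tail chain is studied in \cite{JS}, and \eqref{eq:transport} is a case of \cite[Theorem 3.1]{PS}. We include the short derivation.

Assume $\E\xi_1^\alpha\le1$. Define the backward step $\hat\xi$ by
\[
\E g(\hat\xi)=\E[\xi_1^\alpha g(1/\xi_1);\,\xi_1>0]+(1-\E\xi_1^\alpha)\,g(0).
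\]
Let $\xi(-j)$, $j\ge1$, be the partial products of independent copies of $\hat\xi$, independent of the forward walk. Because $G\ne\epsilon_1$, the Cauchy--Schwarz inequality gives $\E\hat\xi^{\alpha/2}=\E\xi_1^{\alpha/2}<1$. Hence $\xi(j)\to0$ a.s.\ as $|j|\to\infty$, and $p>0$.

Let $\mu$ be the image of $\nua\otimes\P$ under $(z,\xi)\mapsto y=(z\xi(j))_{j\in\mathbb Z}$. On $(0,\infty)^2$ we have $\nua(dz)\P[z\xi_1\in dz']=\nua(dz')\P[z'\hat\xi\in dz]$. Therefore the shift $y\mapsto y_{k+\cdot}$ maps the restriction of $\mu$ to $\{y_k>0\}$ onto its restriction to $\{y_{-k}>0\}$. Let $I$ be the first index at which $y$ attains its maximum, and put
\[
\vartheta=\P\Bigl[\sup_{j<0}\xi(j)<1,\ \sup_{j>0}\xi(j)\le1\Bigr],\qquad \vartheta\kappa=\mu[\,\cdot\,;I=0].
\]
Summing over the values of $I$ and shifting, we obtain for measurable $\Phi\ge0$
\begin{equation}\label{eq:transport}
\mu[\Phi]=\vartheta\,\kappa\Bigl[\sum_{k:\,y_k>0}\Phi(y_{k+\cdot})\Bigr].
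\end{equation}
In particular $\vartheta>0$, and $\kappa[\sup_jy_j>x]=x^{-\alpha}$.

Let $\sum_k\epsilon_{(t_k,i_k)}$ be a Poisson random measure with mean $dt\times\nua$. Independently, let $\Theta_k$ be i.i.d.\ copies of $\xi(\cdot)$ conditioned on the event that defines $\vartheta$. Our limit process is
\begin{equation}\label{eq:eta}
\eta=\sum_k\sum_{j\in\mathbb Z}\epsilon_{(t_k,\,i_k\Theta_k(j))}.
\end{equation}
For $f\ge0$ on $(0,\infty]$ write
\[
F_f(y)=1-\exp\Bigl\{-\sum_jf(y_j)\Bigr\},\qquad \hat F_f(z)=\E F_f\bigl((z\xi(j))_{j\ge0}\bigr).
\]
The Laplace functional of $\eta$ is $\E e^{-\eta(f)}=\exp\{-\int_0^\infty\kappa[F_{f(s,\cdot)}]\,ds\}$.

We need four consequences of \eqref{eq:transport}. Taking $\Phi=f(y_0)$, and then selecting the last exceedance of $x$, gives
\begin{equation}\label{eq:mean}
\kappa\Bigl[\sum_jf(y_j)\Bigr]=\frac{\nua(f)}{\vartheta},\qquad
\int_x^\infty\P\Bigl[z\sup_{j\ge1}\xi(j)\le x\Bigr]\nua(dz)=\vartheta x^{-\alpha}.
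\end{equation}
Next let $\lambda_x(dz)=\vartheta^{-1}\P[z\sup_{j<0}\xi(j)\le x]\,\nua(dz)$ on $(x,\infty)$. Selecting the first exceedance of $x$ gives
\begin{equation}\label{eq:first}
\lambda_x*\omega=\nua|_{(x,\infty)},\qquad \kappa[F_f]=\lambda_x(\hat F_f)\quad\text{if }f=0\text{ on }[0,x].
\end{equation}
The first equation determines $\lambda_x$ among finite measures on $[x,\infty)$: take Mellin transforms and use $\E W^{-s}>0$ for $s\ge0$. Finally, if $\E\xi_1^\alpha<1$, the backward walk is absorbed at $0$. Selecting the first positive coordinate gives
\begin{equation}\label{eq:sub}
\nua(\hat F_f)=c\,\kappa[F_f],\qquad c=\E W^\alpha=\vartheta/(1-\E\xi_1^\alpha).
\end{equation}

For a measure $\nu$ on $(0,\infty)$ define
\[
\Gamma_x\nu=p^{-1}\bigl(\nu|_{(0,x]}*G_+\bigr)\big|_{(x,\infty)} .
\]
The next lemma is where criticality enters. Its proof is the classical change of measure for ladder heights \cite[Chapter XII]{Fe}.

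\begin{lem}\label{lem:crit}
If $\E\xi_1^\alpha=1$, then $\int u^\alpha G_+(du)=1$ and $\Gamma_x\nua=\lambda_x$ for all $x>0$.
\end{lem}

\begin{proof}
The integral is the probability that the walk with step distribution $u^\alpha G(du)$ ever exceeds $1$. That walk is distributed as $(1/\xi(-j))_{j\ge0}$ and tends to infinity, so the integral is $1$. Hence $\nua*G_+=\nua$. With $\nu^+=\nua|_{(x,\infty)}$, restriction to $(x,\infty)$ gives $\nu^+=p\,\Gamma_x\nua+\nu^+*G_+$. Convolve with $\omega$ and use \eqref{eq:ladder} to get $\nu^+=(\Gamma_x\nua)*\omega$. Now apply the uniqueness in \eqref{eq:first}.
\end{proof}

\subsection{Maximum of a segment}\label{sec:seg}

We treat cycles and blocks together. Let $u_n\to\infty$, and let $\Q_n$ be the law of the construction above when $X_0$ is distributed according to a finite measure depending on $n$. A \emph{family of segments} $Y=Y^{(n)}$ is of one of two kinds.
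\begin{itemize}
\item \emph{Cycles.} There is an atom $A$: for some distribution $H$, $K(x,\cdot)=H$ for $x\in A$, and $\tau_A=\inf\{j\ge0:X_j\in A\}$ is a.s.\ finite from every state. We put $Y_j=u_n^{-1}X_j\ind{j\le\tau_A}$.
\item \emph{Blocks.} We put $Y_j=u_n^{-1}X_j\ind{1\le j\le r_n}$ for integers $r_n$, and require $\sup_j\Q_n[X_j>\ve u_n]\to0$ for each $\ve>0$.
\end{itemize}
Write $\bar Y=\max_jY_j$. In this subsection we assume that, for a measure $\nu\le\nua$,
\begin{equation}\label{eq:max}
\Q_n[\bar Y>x]\to\nu(x,\infty),\qquad x>0 .
\end{equation}
Then, for any stopping times $\rho=\rho_n$, any $j\ge1$ and any $\ve,\ve'>0$,
\begin{equation}\label{eq:follow}
\Q_n\bigl[Y_\rho>\ve,\ \xi^\rho(j-1)>0,\ |Y_{\rho+j}/Y_\rho-\xi^\rho(j)|>\ve'\bigr]\to0 .
\end{equation}
Indeed, $\Q_n[Y_\rho>\ve]$ is bounded, so by \eqref{eq:couple} we need only consider the end of the segment. For blocks, an exceedance of $\ve$ in the last $j$ positions has vanishing measure. For cycles with $G\ne\epsilon_0$, the atom is bounded, because $H(t\,\cdot)\Rightarrow\epsilon_0$. By \eqref{eq:couple}, the chain therefore avoids $A$ while $\xi^\rho$ is positive, outside a set of vanishing measure. For $G=\epsilon_0$ only $j=1$ matters, and $0\le Y_{\rho+1}\le X_{\rho+1}/u_n$.

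By \eqref{eq:max}, $Y_\rho$ is tight on $\{Y_\rho>\ve\}$. So any fixed number of steps after $\rho$ can be computed from $Y_\rho\xi^\rho(\cdot)$, up to its first zero, with an error that tends to $0$ in $\Q_n$-measure.

For $0<\delta<x$ define
\[
\sigma_x=\inf\{j:Y_j>x\},\qquad \zeta=\zeta(x,\delta)=\inf\{j>\sigma_x:Y_j\le\delta\}.
\]
The first passage measures $\lambda_{n,x}=\Q_n[\sigma_x<\infty,\,Y_{\sigma_x}\in\cdot\,]$ on $[x,\infty)$ are tight, and their masses tend to $\nu(x,\infty)$. Let
\[
R(x,\delta)=\{\exists\, i<j<k:\ Y_i>x,\ Y_j\le\delta,\ Y_k>x\}
\]
be the event of an exceedance of $x$ after $\zeta$. The \emph{no-return condition} is
\begin{equation}\label{eq:NR}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Q_n[R(x,\delta)]=0\qquad\text{for all }x>0 .
\end{equation}

\begin{lem}\label{lem:run}
Suppose $\lambda_{n,x}\Rightarrow\lambda'$.
\begin{enumerate}
\item[(a)] For $y>x$,
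\[
(\lambda'*\omega)(y,\infty)\le\lim_{\delta\downarrow0}\liminf_{n\to\infty}\Q_n[\sigma_y<\zeta]\le\nu(y,\infty).
\]
If $\nu=\nua$, then $\E\xi_1^\alpha\le1$.
\item[(b)] If $\E\xi_1^\alpha\le1$ and \eqref{eq:NR} holds, then $\lambda'*\omega=\nu|_{(x,\infty)}$, and $\Q_n[F_f(Y)]\to\lambda'(\hat F_f)$ for $f\in\CK$ vanishing on $[0,x]$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{\sigma_x<\infty\}$, the measure induced by $(Y_{\sigma_x},\xi^{\sigma_x})$ converges to $\lambda'\otimes\P$.

(a) The condition that $z\xi(\cdot)$ exceed $y$ within $m$ steps, while staying above $\delta$, is open. Apply \eqref{eq:follow} and the portmanteau theorem, then let $m\to\infty$ and $\delta\downarrow0$. If $\nu=\nua$, it follows that $\P[xW>y]\le(x/y)^\alpha$. For $0<\beta<\alpha$ we get $\sup_j(\E\xi_1^\beta)^j\le\E W^\beta<\infty$, so $\E\xi_1^\beta\le1$. Let $\beta\uparrow\alpha$.

(b) Take $\delta$ outside the countable set of atoms of the variables $z\xi(j)$ under $\lambda'\otimes\P$. Since $\xi(j)\to0$, \eqref{eq:follow} shows that the finite string $(Y_j)_{\sigma_x\le j<\zeta}$ converges weakly to the string of values of $z\xi(\cdot)$ before its first visit to $[0,\delta]$. Off $R(x,\delta)$, the former string contains all exceedances of $x$. Apply this to $\bar Y$ and to $F_f(Y)$, and let $\delta\downarrow0$.
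\end{proof}

The next lemma bounds the first passage measure from below in terms of the maximum alone. At a record of height $z$, the odds are $G_+(du)$ to $p$ that the tail chain goes on to a record $zu$ rather than making no further record. So if maxima occur with intensity $\nu$, records are continued with intensity at least $p^{-1}\nu*G_+$.

\begin{lem}\label{lem:records}
If $\E\xi_1^\alpha\le1$, every limit point $\lambda'$ of $\lambda_{n,x}$ satisfies $\lambda'\ge\Gamma_x\nu$.
\end{lem}

\begin{proof}
Let $g\ge0$ be continuous with compact support in $(x,\infty)$. Fix $\ve\in(0,x)$, and fix $\gamma>1$ that is not an atom of any $\xi(j)$. Let $\chi_\gamma$ be the first value of $\xi(\cdot)$ above $\gamma$, or $0$ if there is none, and let $p_\gamma=\P[W\le\gamma]$. Define
\[
\rho_0=\sigma_\ve,\qquad Z_k=Y_{\rho_k},\qquad \rho_{k+1}=\inf\{j>\rho_k:Y_j>\gamma Z_k\},
\]
and put $\varphi(z)=\ind{z\le x/\gamma}\E g(z\chi_\gamma)$. When $\rho_k<\infty$ we have $Z_k>\ve\gamma^k$, so the sums below have a bounded number of non-zero terms.

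Suppose $\xi^{\rho_k}$ first exceeds $\gamma$ at step $j$. By \eqref{eq:follow} and the choice of $\gamma$, outside a set of vanishing measure, $\rho_{k+1}=\rho_k+j$ and $Z_{k+1}$ is close to $Z_k\xi^{\rho_k}(j)$. Sum over $j\le m$, let $m\to\infty$ after $n$, and use the independence of $\xi^{\rho_k}$ and $\mathcal F_{\rho_k}$. This gives
\begin{align}
\Q_n\bigl[\ind{Z_k\le x/\gamma}\,g(Z_{k+1})\bigr]&\ge\Q_n[\varphi(Z_k)]-o(1),\label{eq:rec1}\\
\Q_n\bigl[\varphi(Z_k);\,\rho_{k+1}=\infty\bigr]&\le p_\gamma\,\Q_n[\varphi(Z_k)]+o(1).\label{eq:rec2}
\end{align}
All values before $\rho_{k+1}$ are at most $\gamma Z_k$. So $Z_k\le x/\gamma$ and $Z_{k+1}>x$ imply $\rho_{k+1}=\sigma_x$, and the left sides of \eqref{eq:rec1} sum to at most $\lambda_{n,x}(g)$. If $\bar Y>\ve$, there is a last finite $\rho_k$, and for it $\bar Y/\gamma\le Z_k\le\bar Y$. Summing \eqref{eq:rec2} and using \eqref{eq:max}, we conclude that
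\[
\liminf_{n\to\infty}\lambda_{n,x}(g)\ge p_\gamma^{-1}\int_{(\ve,\,x/\gamma]}\ \inf_{y/\gamma\le z\le y}\E g(z\chi_\gamma)\ \nu(dy).
\]
As $\gamma\downarrow1$, $p_\gamma\to p$ and $\P[\chi_\gamma\ne\chi]\to0$. Apply Fatou's lemma and then let $\ve\downarrow0$. Since $\nu$ has no atoms, the resulting lower bound is $(\Gamma_x\nu)(g)$.
\end{proof}

\begin{prop}\label{prop:seg}
Suppose \eqref{eq:max} holds with $\nu=\nua$. Then $\E\xi_1^\alpha\le1$, and:
\begin{enumerate}
\item[(a)] Condition \eqref{eq:NR} is equivalent to
\begin{equation}\label{eq:cluster}
\Q_n[F_f(Y)]\to\kappa[F_f]\qquad\text{for all }f\in\CK .
\end{equation}
\item[(b)] If $G(1,\infty)>0$, then \eqref{eq:NR} follows from
\begin{equation}\label{eq:onerun}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Q_n[\zeta(x,\delta)<\sigma_y<\infty]=0\qquad\text{for all }y>x>0 .
\end{equation}
\item[(c)] If $\E\xi_1^\alpha=1$, then \eqref{eq:NR} and \eqref{eq:cluster} hold, and $\lambda_{n,x}\Rightarrow\lambda_x$ for all $x>0$.
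\end{enumerate}
\end{prop}

\begin{proof}
The moment bound is Lemma~\ref{lem:run}(a), applied along a subsequence.

(a) Assume \eqref{eq:NR}. By Lemma~\ref{lem:run}(b) and the uniqueness in \eqref{eq:first}, every limit point of $\lambda_{n,x}$ is $\lambda_x$. The same lemma and \eqref{eq:first} then give \eqref{eq:cluster}.

Conversely, assume \eqref{eq:cluster} and fix $x$. Let $g\ge0$ vanish on $[0,x]$ and be bounded and monotone on $(x,\infty]$. By \eqref{eq:mean}, $|\kappa[F_f]-\kappa[F_{f'}]|\le\nua(|f-f'|)/\vartheta$. Approximation from above and below therefore extends \eqref{eq:cluster} to $f=sg$, $s>0$. Hence the measure induced by $\sum_jg(Y_j)$ on $\{\bar Y>x\}$ converges weakly to its counterpart under $\kappa$. This applies in particular to the number $J$ of exceedances of $x$.

Let $\rho_i$ be the time of the $i$th exceedance of $x$. Call it \emph{final} if $Y$ then visits $[0,\delta]$ before any further exceedance. The last exceedance is always final, and on $R(x,\delta)$ at least two are final. For $z>x$ put
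\[
g_\delta(z)=1-\P\Bigl[\exists\,j\ge1:\ z\xi(j)>(1+\delta)x,\ \min_{0\le l\le j}\xi(l)>2\delta/x\Bigr],
\]
and let $g_\delta=0$ on $[0,x]$. By \eqref{eq:follow}, $\Q_n[\rho_i\text{ is final}]\le\Q_n[g_\delta(Y_{\rho_i})]+o(1)$. Summing over $i\le k$ gives
\[
\Q_n[R(x,\delta),\,J\le k]+\Q_n[1\le J\le k]\le\Q_n\Bigl[k\wedge\sum_jg_\delta(Y_j)\Bigr]+o(1).
\]
Let $n\to\infty$ and then $k\to\infty$. As $J<\infty$ $\kappa$-a.e., \eqref{eq:mean} yields
\[
\limsup_{n\to\infty}\Q_n[R(x,\delta)]\le\vartheta^{-1}\nua(g_\delta)-x^{-\alpha}.
\]
As $\delta\downarrow0$, $g_\delta(z)$ decreases to $\P[z\sup_{j\ge1}\xi(j)\le x]$ for $z>x$. The right side tends to $0$ by the second identity in \eqref{eq:mean}.

(b) Let $\rho$ be the first exceedance of $x$ after $\zeta$, so that $R(x,\delta)=\{\rho<\infty\}$. On the $\mathcal F_\rho$-measurable event $\{\rho<\infty,\ \max_{j<\rho}Y_j\le y\}$, a passage above $y$ at or after $\rho$ implies $\zeta<\sigma_y<\infty$. Thus \eqref{eq:follow} gives
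\[
\limsup_{n\to\infty}\Q_n[R(x,\delta)]\le y^{-\alpha}+\frac{\limsup_n\Q_n[\zeta<\sigma_y<\infty]}{\P[xW>y]} .
\]
The denominator is positive because $G(1,\infty)>0$. Let $\delta\downarrow0$ and then $y\to\infty$.

(c) By Lemmas~\ref{lem:records} and~\ref{lem:crit}, every limit point of $\lambda_{n,x}$ dominates $\lambda_x$. Both measures have mass $x^{-\alpha}$, so $\lambda_{n,x}\Rightarrow\lambda_x$. By \eqref{eq:first}, the two bounds in Lemma~\ref{lem:run}(a) now both equal $y^{-\alpha}$, and this is \eqref{eq:onerun}. Since $\E\xi_1^\alpha=1$ and $G\ne\epsilon_1$, we have $G(1,\infty)>0$. Apply (b) and (a).
\end{proof}

\section{Point process convergence for Markov chains}\label{sec:pp}

\subsection{Stationary chains}

The convergence $N_n\Rightarrow\eta$ implies
\begin{equation}\label{eq:F}
\P[M_n\le b_nx]\to\exp(-x^{-\alpha}),\qquad x>0 .
\end{equation}
Our main result is the converse in the critical case.

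\begin{them}\label{thm:main}
Let $\bX$ be a stationary Markov chain on $[0,\infty)$ with kernel $K\in D(G)$, $G\ne\epsilon_1$. Suppose \eqref{eq:F} holds for some $\alpha>0$ and some $b_n\to\infty$. Then $\E\xi_1^\alpha\le1$. If $\E\xi_1^\alpha=1$, then $(b_n)$ is regularly varying with index $1/\alpha$, and
\[
N_n\Rightarrow\eta ,
\]
where $N_n$ and $\eta$ are given by \eqref{eq:Nn} and \eqref{eq:eta}.
\end{them}

The proof is in Section~\ref{sec:proof}. The distribution of $\log\xi_1$ may be lattice, and $\E[\xi_1^\alpha\log^+\xi_1]$ may be infinite.

\subsection{Cycle decomposition}

Now suppose $K$ has an atom $A$ with regeneration distribution $H$, as in Section~\ref{sec:seg}, and that $q=1+\E_H\tau_A<\infty$. After the first visit to $A$, the path splits into i.i.d.\ cycles of mean length $q$, each distributed as $(X_0,\dots,X_{\tau_A})$ under $\P_H$. Let $M_A=\max_{0\le j\le\tau_A}X_j$, and consider the conditions
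\begin{gather}
n\P_H[M_A>b_nx]\to qx^{-\alpha},\qquad x>0,\label{eq:cycmax}\\
\lim_{\delta\downarrow0}\limsup_{t\to\infty}
\P_H\bigl[\exists\,i<j<k\le\tau_A:\ X_i>t,\ X_j\le\delta t,\ X_k>t\ \big|\ M_A>t\bigr]=0 .\label{eq:cycNR}
\end{gather}

\begin{them}\label{thm:atom}
Let $K\in D(G)$, $G\ne\epsilon_1$, have a positive recurrent atom. Let the initial distribution be arbitrary, and let $b_n\to\infty$. Conditions \eqref{eq:F} and \eqref{eq:cycmax} are equivalent, and they imply $\E\xi_1^\alpha\le1$.
\begin{enumerate}
\item[(a)] If $\E\xi_1^\alpha=1$, then $N_n\Rightarrow\eta$ if and only if \eqref{eq:cycmax} holds. In that case \eqref{eq:cycNR} holds as well.
\item[(b)] If $\E\xi_1^\alpha<1$, then $N_n\Rightarrow\eta$ if and only if \eqref{eq:cycmax} and \eqref{eq:cycNR} both hold.
\end{enumerate}
\end{them}

The equivalence of \eqref{eq:F} and \eqref{eq:cycmax} is due to Rootz\'en \cite{Ro}. Nothing is assumed about the tail of $H$.

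\begin{proof}
Consider the cycles with $\Q_n=(n/q)\P_H$ and $u_n=b_n$. Then \eqref{eq:cycmax} is \eqref{eq:max} with $\nu=\nua$. It implies $b_{n+1}/b_n\to1$ and $\P_H[M_A>\cdot\,]\in\RV_{-\alpha}$. Under it, \eqref{eq:cycNR} is therefore equivalent to \eqref{eq:NR}.

Let $f:(0,\infty]\to[0,\infty]$ vanish near $0$. The path before the first visit to $A$ is a.s.\ finite and so is negligible. With probability tending to one, the number of cycles that begin by time $n$ lies between $(1-\ve)n/q$ and $(1+\ve)n/q$. So $\E\exp\{-\sum_{j\le n}f(X_j/b_n)\}$ lies, up to $o(1)$, between the two numbers $(1-\E_HF_f(Y))^{(1\pm2\ve)n/q}$. Since $\E_HF_f(Y)\to0$, it follows that for $v\in[0,\infty)$,
\begin{equation}\label{eq:equiv}
\E\exp\Bigl\{-\sum_{j\le n}f(X_j/b_n)\Bigr\}\to e^{-v}\quad\Longleftrightarrow\quad\Q_n[F_f(Y)]\to v .
\end{equation}
The choice $f=\infty\cdot\mathbf 1_{(x,\infty]}$ shows that \eqref{eq:F} and \eqref{eq:cycmax} are equivalent. Moreover, \eqref{eq:equiv} shows that $N_n\Rightarrow\eta$ implies \eqref{eq:cluster}.

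Conversely, assume \eqref{eq:cycmax} and \eqref{eq:cluster}. Take a test function
\begin{equation}\label{eq:step}
f(s,y)=\sum_{l=1}^L\mathbf 1_{(s_{l-1},s_l]}(s)f_l(y),\qquad 0=s_0<\dots<s_L,\quad f_l\in\CK .
\end{equation}
The cycles with numbers within $\ve n$ of some $ns_l/q$ contain an exceedance of a given level $b_nx$ with probability $O(\ve)$. The other cycles fall, with probability tending to one, in the time intervals given by the law of large numbers. Independence of the cycles therefore gives
\begin{equation}\label{eq:laplace}
\E e^{-N_n(f)}\to\exp\Bigl\{-\sum_l(s_l-s_{l-1})\kappa[F_{f_l}]\Bigr\}=\E e^{-\eta(f)} .
\end{equation}
On $\{s>0\}$, any non-negative continuous function with compact support lies between two functions \eqref{eq:step} whose difference has arbitrarily small $ds\times\nua$ integral. By \eqref{eq:mean}, \eqref{eq:laplace} extends to such functions, and $N_n\Rightarrow\eta$.

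Thus $N_n\Rightarrow\eta$ is equivalent to \eqref{eq:cycmax} together with \eqref{eq:cluster}. Proposition~\ref{prop:seg} completes the proof.
\end{proof}

We now specialize to the setting of \cite{RZ}, where $\bar H(t)=H(t,\infty)$ is regularly varying and determines the normalization. With $(t_k,i_k)$ as in \eqref{eq:eta} and independent copies $\xi_k(\cdot)$ of the forward walk, the limit in \cite[Theorem 3.1(b)]{RZ} is
\[
\eta^*=\sum_k\sum_{j\ge0}\epsilon_{(qt_k,\,i_k\xi_k(j))}.
\]

\begin{cor}\label{cor:RZ}
In the setting of Theorem~\ref{thm:atom}, suppose $\bar H\in\RV_{-\alpha}$ and $n\bar H(b_n)\to1$. Let $c=\E W^\alpha$. If $\E\xi_1^\alpha\ge1$, then $c=\infty$ and $(N_n)$ is not tight. If $\E\xi_1^\alpha<1$, then $N_n\Rightarrow\eta^*$ if and only if \eqref{eq:cycNR} holds and
\begin{equation}\label{eq:scalar}
\limsup_{t\to\infty}\P_H[M_A>t]/\bar H(t)\le c .
\end{equation}
If also $G(1,\infty)>0$, then \eqref{eq:scalar} alone is necessary and sufficient.
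\end{cor}

\begin{proof}
Let $E(t,\delta)$ be the event that the cycle exceeds $t$ before it visits $[0,\delta t]$. Regular variation of $\bar H$ and \eqref{eq:couple} give, as in Lemma~\ref{lem:run}(a),
\begin{equation}\label{eq:lower}
\lim_{\delta\downarrow0}\liminf_{t\to\infty}\frac{\P_H[E(t,\delta)]}{\bar H(t)}\ge\int\P[zW>1]\,\nua(dz)=c .
\end{equation}
If $c<\infty$, then $(\E\xi_1^\alpha)^j\le c$ for all $j$. Hence $\E\xi_1^\alpha\le1$ and $\xi(j)\to0$, and dominated convergence gives $\E\xi_1^\alpha<1$. So $\E\xi_1^\alpha\ge1$ implies $c=\infty$. Then \eqref{eq:lower} gives $n\P_H[M_A>b_n]\to\infty$, so $N_n([0,1]\times[1,\infty])\to\infty$ in probability.

Let $\E\xi_1^\alpha<1$ and put $b_n'=(c/q)^{1/\alpha}b_n$. By \eqref{eq:sub}, $N_n\Rightarrow\eta^*$ is the same as convergence to $\eta$ under the normalization $b_n'$. By \eqref{eq:lower}, condition \eqref{eq:cycmax} for $b_n'$ is equivalent to \eqref{eq:scalar}. Now apply Theorem~\ref{thm:atom}(b). Finally, \eqref{eq:scalar} and \eqref{eq:lower} show that the conditional probability of $E(t,\delta)$ given $M_A>t$ tends to $1$ as $t\to\infty$ and then $\delta\downarrow0$. This implies \eqref{eq:onerun}, so Proposition~\ref{prop:seg}(b) gives the last assertion.
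\end{proof}

In \cite{RZ}, the relation $\P_H[M_A>t]\sim c\bar H(t)$ is a second conclusion of the main theorem. The corollary shows that it is equivalent to the first conclusion whenever $G(1,\infty)>0$.

\subsection{Discussion of conditions}

By the strong Markov property, \eqref{eq:cycNR} holds if
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\sup_{x\le\delta t}\P_x[M_A>t]=0 .
\]
This permits a large jump at any time in the cycle. Condition \eqref{eq:cycNR} can fail when the chain remembers an earlier excursion, and the examples below use such memory.

We describe each example as a chain on a standard Borel space of states $s=(x,\dots)$, whose first coordinate $x\ge0$ moves to $x\xi_1$ whenever $x>1$. To obtain a chain on $[0,\infty)$, fix a Borel injection $\iota$ of the state space into $[0,1)$ and code $s$ by $\lfloor x\rfloor+\iota(s)$. A number $y$ that is not a code moves as the code of $(y,0,\dots,0)$ does. A code differs from $x$ by less than $1$. Hence the coded kernel belongs to $D(G)$, and the asymptotic calculations can be made with $x$.

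\subsubsection{Cases where $\E\xi_1^\alpha<1$}

\begin{prop}\label{prop:sharp}
For every $G$ and $\alpha>0$ with $\E\xi_1^\alpha<1$, there is a stationary chain with $K\in D(G)$, a bounded positive recurrent atom and $\bar H\in\RV_{-\alpha}$, for which \eqref{eq:F} holds but $N_n$ has no weak limit.
\end{prop}

\begin{proof}
Let $\beta(z)=\sin^2(\log\log 3z)$ for $z\ge1$, so that $\beta(tz)-\beta(t)\to0$ as $t\to\infty$ for each $z>0$. Use states $(x,z)\in[0,\infty)^2$. If $x>1$, move to $(x\xi_1,z)$. If $x\le1$ and $z>0$, move to $(z,0)$. The remaining states form the atom. From the atom, draw $Z$ with $\P[Z>z]=z^{-\alpha}$, $z\ge1$, and move to $(Z,Z)$ with probability $\beta(Z)$ and to $(Z,0)$ otherwise.

Thus a cycle consists of one or two runs of the tail chain from $Z$, each stopped on reaching $[0,1]$. Since $\P[z\xi(j)>1]\le z^\alpha(\E\xi_1^\alpha)^j$, a run from $z$ has mean length $O(1+\log z)$. The atom is therefore positive recurrent, and we start the chain from its stationary distribution.

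Let $W'$ be an independent copy of $W$, and put $c_1=\E W^\alpha$ and $c_2=\E(W\vee W')^\alpha<\infty$. On $\{Z>\ve t\}$, stopping the runs changes their maximum with conditional probability $o(1)$. The contribution of $\{Z\le\ve t\}$ to $t^\alpha\P_H[M_A>t]$ is at most $\E[(W\vee W')^\alpha;\,W\vee W'>1/\ve]$. By dominated convergence,
\[
t^\alpha\P_H[M_A>t]=c_1+(c_2-c_1)\beta(t)+o(1).
\]
The right side is slowly varying, so \eqref{eq:cycmax}, and hence \eqref{eq:F}, holds for a suitable $(b_n)$.

Let $r(t,\delta)$ be the unconditional probability of the event in \eqref{eq:cycNR}. The event occurs if $Z>t$ and there are two runs. If there is only one run, it requires a new passage from below $\delta t$ to above $t$. Hence
\[
\beta(t)-o(1)\le t^\alpha r(t,\delta)\le c_2\beta(t)+c_1\P[\delta W>1]+o(1).
\]
So \eqref{eq:cycNR} fails, and $N_n\not\Rightarrow\eta$. On the other hand, $b_{n+1}/b_n\to1$, so $\beta(b_n)\to0$ along a subsequence. Along it \eqref{eq:NR} holds, and the proof of Theorem~\ref{thm:atom} gives $N_n\Rightarrow\eta$. Thus $N_n$ has no limit.
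\end{proof}

Together with Theorem~\ref{thm:main}, this answers the question in the title. Among pairs $(G,\alpha)$ with $G\ne\epsilon_1$ and $\E\xi_1^\alpha\le1$, condition \eqref{eq:F} forces convergence of $N_n$ for all stationary chains exactly when $\E\xi_1^\alpha=1$.

If $G$ is concentrated on $[0,1]$, the chain just constructed satisfies \eqref{eq:scalar}. So the assumption $G(1,\infty)>0$ in the last part of Corollary~\ref{cor:RZ} cannot be dropped.

\subsubsection{Cases where $\E\xi_1^\alpha=1$}

Suppose the stationary tail is in $\RV_{-\alpha}$ and the chain has a positive extremal index $\theta$. Theorem~\ref{thm:main} then applies with $n\P[X_0>b_n]\to1/\theta$. The limit clusters have mean size $1/\vartheta$, whatever the value of $\theta$. Under anticlustering and mixing one has $\theta=\vartheta$, but this is not needed.

\begin{exa}\label{ex:index}
Let $\alpha=1$, $\P[\xi_1=0]=1/2$ and $\P[\xi_1>u]=u^{-2}/2$ for $u\ge1$. Then $\E\xi_1=1$ and $\vartheta=1/2$. Under the step distribution $uG(du)$, $\log\xi_1$ is standard exponential. It follows that
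\[
\sum_{j\ge1}\P[\xi(j)>t]=1/t,\qquad \P[W>t]=1/(2t),\qquad t\ge1 .
\]

Fix $d>1$ and use states $(x,z,k)$, with $k$ a non-negative integer. If $x>0$, move to $(x\xi_1,z,k)$. If $x=0$ and $k\ge1$, move to $(z,z,k-1)$. The states with $x=k=0$ form the atom. From the atom, draw $Z$ with $\P[Z>z]=1/z$, $z\ge1$, and put $L=\lceil Z^{d-1}\rceil$. Move to $(Z,Z,L-1)$ with probability $1/L$, and to $(0,0,0)$ otherwise.

A cycle thus contains $L$ independent runs from $Z$ with probability $1/L$, and none otherwise. Runs have geometric length, so $q<\infty$. The stationary tail is
\[
q^{-1}\bigl(\E[Z/t;\,Z\le t]+2\P[Z>t]\bigr)=\frac{2+\log t}{qt}.
\]
With $w=Z/(2t)$, the cycle maximum satisfies
\[
\P_H[M_A>t]=\E\Bigl[\frac{1-(1-w)^L}{L};\,Z\le t^{1/d}\Bigr]+O\bigl(\E[1/L;\,Z>t^{1/d}]\bigr)=\frac{\log t}{2dt}+O(1/t).
\]
Here we used $Lw-(Lw)^2/2\le1-(1-w)^L\le Lw$.

So \eqref{eq:cycmax} holds and $N_n\Rightarrow\eta$. The extremal index is $\theta=1/(2d)$, which can be any number in $(0,\vartheta)$, while the clusters always have mean size $2$. The hypotheses of \cite{BS} imply that the mean cluster size is $1/\theta$, so they fail for this chain. So do those of \cite{RZ}, since $\bar H\in\RV_{-d}$ and $\E\xi_1^d>1$. Other examples in which the mean limiting cluster size differs from $1/\theta$ are given in \cite{Sm88,AFF}.
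\end{exa}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that $(b_n)$ is regularly varying. We then cut the path into blocks and prove that the conditional probabilities of exceedances add up to a deterministic limit. The passage from there to a Poisson limit follows the method of Durrett and Resnick \cite{DR}; the form we need is Lemma~\ref{lem:product} at the end of the section.

\medskip\noindent\emph{Step 1: the normalization.}
The $e^{-1}$-quantile of $M_n$ is asymptotic to $b_n$, so we may assume that $b_n$ is non-decreasing. Fix an integer $l\ge2$. If $v_n\to\infty$ slowly enough, \eqref{eq:F} gives, for all $x>0$,
\begin{equation}\label{eq:slow}
v_n^\alpha\P[M_n>v_nb_nx]\to x^{-\alpha},\qquad
v_n^\alpha\P[M_{ln}>v_nb_{ln}x]\to x^{-\alpha},\qquad
v_n^\alpha\P[X_0>b_nx]\to0 .
\end{equation}
Thus the blocks with $r_n=ln$, $u_n=v_nb_{ln}$ and $\Q_n=v_n^\alpha\P$ satisfy \eqref{eq:max} with $\nu=\nua$. Proposition~\ref{prop:seg} gives $\E\xi_1^\alpha\le1$. From now on assume $\E\xi_1^\alpha=1$, so that \eqref{eq:NR} holds for these blocks.

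Cut the block into $l$ pieces of length $n$. If $Y$ exceeds $1$ in two different pieces, then either $R(1,\delta)$ occurs or $Y_{in}>\delta$ for some $i<l$. By \eqref{eq:NR} and \eqref{eq:slow}, the $\Q_n$-measure of having two such pieces tends to $0$. Stationarity now gives $l\,v_n^\alpha\P[M_n>v_nb_{ln}]\to1$. Comparing with the first limit in \eqref{eq:slow}, we obtain $b_{ln}/b_n\to l^{1/\alpha}$.

For $n\ge l$ we have $b_{l(n+1)}\le b_{(l+1)n}$, so $\limsup_nb_{n+1}/b_n\le(1+1/l)^{1/\alpha}$ for every $l$. Hence $b_{n+1}/b_n\to1$. It follows that $b_{\lfloor ns\rfloor}/b_n\to s^{1/\alpha}$ for rational $s>0$, and by monotonicity for all $s>0$. Consequently,
\begin{equation}\label{eq:void}
\P[M_{m_n}\le b_nx]\to\exp(-sx^{-\alpha})\qquad\text{whenever }m_n/n\to s\in(0,\infty).
\end{equation}

\medskip\noindent\emph{Step 2: conditional probabilities for one block.}
By \eqref{eq:void}, we can choose integers $r_n\to\infty$ with $k_n=n/r_n\to\infty$ so slowly that
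\[
k_n\P[M_{r_n}>b_nx]\to x^{-\alpha},\qquad k_n\P[X_0>b_nx]\to0,\qquad x>0 .
\]
From now on $Y$ is the block with this $r_n$, with $u_n=b_n$ and $\Q_n=k_n\P$. Proposition~\ref{prop:seg}(c) applies to it. Put $\pi_n(x)=\P[\bar Y>x\mid X_0]$.

We use the Choquet--Deny theorem \cite{CD}: if $m$ is a probability measure on $\mathbb R$ and a bounded continuous $h$ satisfies $h(s)=\int h(s-t)\,m(dt)$ for all $s$, then every point of the support of $m$ is a period of $h$.

\begin{lem}\label{lem:cond}
Fix $a>1$ in the support of $G_+$.
\begin{enumerate}
\item[(a)] For every $x>0$, $k_n\E|\pi_n(x)-a^\alpha\pi_n(ax)|\to0$.
\item[(b)] For $f\in\CK$ and $\ve>0$ there are finitely many $c_l\in\mathbb R$ and $x_l>0$ such that
\[
\Bigl|\kappa[F_f]-\sum_lc_lx_l^{-\alpha}\Bigr|\le\ve,\qquad
\limsup_{n\to\infty}k_n\E\Bigl|\E[F_f(Y)\mid X_0]-\sum_lc_l\pi_n(x_l)\Bigr|\le\ve .
\]
\end{enumerate}
\end{lem}

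\begin{proof}
Let $B_n\in\sigma(X_0)$ be arbitrary, and let $\Q_n^1$ and $\Q_n^2$ be the restrictions of $\Q_n$ to $B_n$ and to its complement. Each defines a family of blocks that satisfies \eqref{eq:NR}. Every subsequence has a further subsequence along which they satisfy \eqref{eq:max}, with limits $\nu^1+\nu^2=\nua$. We work along such a subsequence.

Fix $x$, and let $(\lambda^1,\lambda^2)$ be a joint limit point of the two first passage measures. Lemma~\ref{lem:records} gives $\lambda^i\ge\Gamma_x\nu^i$. Proposition~\ref{prop:seg}(c) and Lemma~\ref{lem:crit} give $\lambda^1+\lambda^2=\lambda_x=\Gamma_x\nu^1+\Gamma_x\nu^2$. Hence
\begin{equation}\label{eq:equal}
\lambda^i=\Gamma_x\nu^i,\qquad i=1,2 .
\end{equation}

(a) Compare total masses in \eqref{eq:equal}, multiply by $p$, and add $(1-p)\nu^i(x,\infty)$ to both sides. The result is
\[
\nu^i(x,\infty)=\int\nu^i(x/u,\infty)\,G_+(du),\qquad x>0 .
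\]
So the bounded continuous function $h(s)=e^{\alpha s}\nu^i(e^s,\infty)$ satisfies $h(s)=\int h(s-\log u)\,u^\alpha G_+(du)$. By Lemma~\ref{lem:crit}, $u^\alpha G_+(du)$ is a probability measure. Therefore $\log a$ is a period of $h$, that is, $\nu^i(x,\infty)=a^\alpha\nu^i(ax,\infty)$.

With $\Delta_n=\pi_n(x)-a^\alpha\pi_n(ax)$, this says that $k_n\E[\Delta_n;B_n]$ and $k_n\E[\Delta_n;B_n^c]$ tend to $0$. Choose $B_n=\{\Delta_n>0\}$.

(b) Let $f$ vanish on $[0,x]$. By Lemma~\ref{lem:run}(b) and \eqref{eq:equal}, $\Q_n^i[F_f(Y)]\to\nu^i(\phi)$, where
\[
\phi(z)=p^{-1}\ind{z\le x}\int_{(x/z,\infty)}\hat F_f(zu)\,G_+(du).
\]
This function does not depend on $B_n$, and $\nua(\phi)=\kappa[F_f]<\infty$. Choose $\phi'=\sum_lc_l\mathbf 1_{(x_l,\infty)}$ with $\nua(|\phi-\phi'|)\le\ve$. Put $\Delta_n=\E[F_f(Y)\mid X_0]-\sum_lc_l\pi_n(x_l)$ and $B_n=\{\Delta_n>0\}$. Along the subsequence,
\[
k_n\E|\Delta_n|\to\nu^1(\phi-\phi')-\nu^2(\phi-\phi')\le\ve .\qedhere
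\]
\end{proof}

\medskip\noindent\emph{Step 3: the conditional rate is deterministic.}
Let block $i\ge1$ consist of the times $(i-1)r_n<j\le ir_n$. Let $\pi_{n,i}(x)$ be the conditional probability, given $\mathcal F_{(i-1)r_n}$, that $\bX$ exceeds $b_nx$ in block $i$. By stationarity and the Markov property, Lemma~\ref{lem:cond} applies to every block. Define the random measure
\[
\Lambda_n^x=\sum_{i\ge1}\pi_{n,i}(x)\,\epsilon_{i/k_n}
\]
on $[0,\infty)$. We claim that
\begin{equation}\label{eq:clock}
\Lambda_n^x(0,s]\to sx^{-\alpha}\quad\text{in probability},\qquad s,x>0 .
\end{equation}

Fix $x$. The mean measure of $\Lambda_n^x$ converges to $x^{-\alpha}\,ds$, so the sequence is tight. Pass to a subsequence with $\Lambda_n^x\Rightarrow\Lambda$. By Fatou's lemma, the mean measure of $\Lambda$ is at most $x^{-\alpha}\,ds$. In particular $\Lambda$ has no fixed atoms.

Let $\Lambda'$ be the density of the absolutely continuous part of $\Lambda$. By Lebesgue's differentiation theorem and Fubini's theorem, almost every $s>0$ has the property that
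\begin{equation}\label{eq:deriv}
h^{-1}\Lambda(s-h,s]\to\Lambda'(s),\qquad h^{-1}\Lambda(s,s+h]\to\Lambda'(s)\qquad\text{a.s. as }h\downarrow0 .
\end{equation}
Fix such an $s$. For an integer $l$ put $h=a^{-\alpha l}$ and $x'=a^{-l}x$, and define, for $h<s$,
\[
V_n=h^{-1}\Lambda_n^x(s-h,s],\qquad C_n(u)=\Lambda_n^{x'}(s,s+hu],\quad u>0 .
\]
For fixed $l$ and $u$, iteration of Lemma~\ref{lem:cond}(a) gives
\[
\E\bigl|C_n(u)-h^{-1}\Lambda_n^x(s,s+hu]\bigr|\to0 .
\]
Let $E_n(u)$ be the event that $\bX$ does not exceed $b_nx'$ in any block $i$ with $i/k_n\in(s,s+hu]$. By \eqref{eq:void} and stationarity,
\[
\P[E_n(u)]\to\exp\{-hu\,(x')^{-\alpha}\}=\exp(-ux^{-\alpha}),
\]
and this limit does not depend on $l$.

Now let $l=l_n\to\infty$ slowly enough. In view of \eqref{eq:deriv}, we can arrange that $V_n\Rightarrow\Lambda'(s)$ and that, for every rational $u>0$,
\[
C_n(u)-uV_n\to0\ \text{ in probability},\qquad\P[E_n(u)]\to\exp(-ux^{-\alpha}).
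\]
Since $C_n$ is monotone and $V_n$ is tight, the largest jump of $C_n$ on $(0,2]$ tends to $0$ in probability. Also, $V_n$ is measurable with respect to $\mathcal F_{\lfloor sk_n\rfloor r_n}$, the $\sigma$-field preceding the first of the blocks in question. Apply Lemma~\ref{lem:product} to the indicators that these blocks contain an exceedance of $b_nx'$. It gives
\[
\E e^{-u\Lambda'(s)}=\exp(-ux^{-\alpha}),\qquad u=1,2 .
\]
So $e^{-\Lambda'(s)}$ has variance zero, and $\Lambda'(s)=x^{-\alpha}$ a.s.

This holds for almost every $s$, so $\Lambda\ge x^{-\alpha}\,ds$ a.s. The bound on the mean measure forces equality. Every limit point of $\Lambda_n^x$ is therefore $x^{-\alpha}\,ds$, which proves \eqref{eq:clock}.

\medskip\noindent\emph{Step 4: conclusion.}
Let $Y^i$ be block $i$, divided by $b_n$. By \eqref{eq:clock} and Lemma~\ref{lem:cond}(b), for $g\in\CK$ and $s>0$,
\begin{equation}\label{eq:comp}
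\sum_{i\le sk_n}\E\bigl[F_g(Y^i)\mid\mathcal F_{(i-1)r_n}\bigr]\to s\,\kappa[F_g]\qquad\text{in probability}.
\end{equation}
The sums are monotone in $s$ and the limit is continuous, so the largest summand tends to $0$ in probability.

Take $f$ as in \eqref{eq:step}, and put $D_{n,i}=F_{f_l}(Y^i)$ when $i/k_n\in(s_{l-1},s_l]$. Only a bounded number of blocks straddle the times $ns_l$, and each exceeds a given level $b_nx$ with probability $O(1/k_n)$. Hence $e^{-N_n(f)}=\prod_i(1-D_{n,i})$ with probability tending to one. By \eqref{eq:comp}, Lemma~\ref{lem:product} applies with the constant $V_n=\sum_l(s_l-s_{l-1})\kappa[F_{f_l}]$ and yields \eqref{eq:laplace}. As in the proof of Theorem~\ref{thm:atom}, this implies $N_n\Rightarrow\eta$. \qed

\medskip
It remains to prove the martingale lemma used in Steps 3 and 4.

\begin{lem}\label{lem:product}
For each $n$, let $D_{n,1},\dots,D_{n,m_n}$ be $[0,1]$-valued and adapted to a filtration $(\mathcal G_{n,i})_{i\ge0}$, and put $d_{n,i}=\E[D_{n,i}\mid\mathcal G_{n,i-1}]$. Let $V_n\ge0$ be tight and $\mathcal G_{n,0}$-measurable. If $\max_id_{n,i}\to0$ and $\sum_id_{n,i}-V_n\to0$ in probability, then
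\[
\E\prod_i(1-D_{n,i})-\E e^{-V_n}\to0 .
\]
\end{lem}

\begin{proof}
By tightness we may assume $V_n\le C$, after setting $V_n$ and all $D_{n,i}$ to zero on $\{V_n>C\}$. Also set $D_{n,i}$ to zero from the first $i$ with $d_{n,i}>1/2$ or $\sum_{j\le i}d_{n,j}>C+1$. This rule is predictable, and it changes the array with probability tending to $0$.

The variable $L_n=\prod_i(1-D_{n,i})/(1-d_{n,i})$ is now bounded by $e^{2(C+1)}$, and $\E[L_n\mid\mathcal G_{n,0}]=1$. Since $\prod_i(1-d_{n,i})-e^{-V_n}\to0$ in probability,
\[
\E\prod_i(1-D_{n,i})=\E\Bigl[L_n\prod_i(1-d_{n,i})\Bigr]=\E[L_ne^{-V_n}]+o(1)=\E e^{-V_n}+o(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AFF} Abadi, M., Freitas, A.C.M. and Freitas, J.M. (2020). Dynamical counterexamples regarding the extremal index and the mean of the limiting cluster size distribution. \emph{J. London Math. Soc.} \textbf{102} 670--694.

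\bibitem{BPS} Basrak, B., Planini\'c, H. and Soulier, P. (2018). An invariance principle for sums and record times of regularly varying stationary sequences. \emph{Probab. Theory Related Fields} \textbf{172} 869--914.

\bibitem{BS} Basrak, B. and Segers, J. (2009). Regularly varying multivariate time series. \emph{Stochastic Process. Appl.} \textbf{119} 1055--1080.

\bibitem{BT} Basrak, B. and Tafro, A. (2016). A complete convergence theorem for stationary regularly varying multivariate time series. \emph{Extremes} \textbf{19} 549--560.

\bibitem{CD} Choquet, G. and Deny, J. (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} \textbf{250} 799--801.

\bibitem{DH} Davis, R.A. and Hsing, T. (1995). Point process and partial sum convergence for weakly dependent random variables with infinite variance. \emph{Ann. Probab.} \textbf{23} 879--917.

\bibitem{HRRV} de Haan, L., Resnick, S.I., Rootz\'en, H. and de Vries, C.G. (1989). Extremal behaviour of solutions to a stochastic difference equation with applications to ARCH processes. \emph{Stochastic Process. Appl.} \textbf{32} 213--224.

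\bibitem{DR} Durrett, R. and Resnick, S.I. (1978). Functional limit theorems for dependent variables. \emph{Ann. Probab.} \textbf{6} 829--846.

\bibitem{Fe} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. New York: Wiley.

\bibitem{HHL} Hsing, T., H\"usler, J. and Leadbetter, M.R. (1988). On the exceedance point process for a stationary sequence. \emph{Probab. Theory Related Fields} \textbf{78} 97--112.

\bibitem{JS} Janssen, A. and Segers, J. (2014). Markov tail chains. \emph{J. Appl. Probab.} \textbf{51} 1133--1153.

\bibitem{Ke} Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131} 207--248.

\bibitem{KSW} Kulik, R., Soulier, P. and Wintenberger, O. (2019). The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. \emph{Stochastic Process. Appl.} \textbf{129} 4209--4238.

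\bibitem{Pe} Perfekt, R. (1994). Extremal behaviour of stationary Markov chains with applications. \emph{Ann. Appl. Probab.} \textbf{4} 529--548.

\bibitem{PS} Planini\'c, H. and Soulier, P. (2018). The tail process revisited. \emph{Extremes} \textbf{21} 551--579.

\bibitem{Re} Resnick, S.I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. New York: Springer.

\bibitem{RZ1} Resnick, S.I. and Zeber, D. (2013). Asymptotics of Markov kernels and the tail chain. \emph{Adv. in Appl. Probab.} \textbf{45} 186--213.

\bibitem{RZ} Resnick, S.I. and Zeber, D. (2013). Clustering of Markov chain exceedances. \emph{Bernoulli} \textbf{19} 1419--1448.

\bibitem{Ro} Rootz\'en, H. (1988). Maxima and exceedances of stationary Markov chains. \emph{Adv. in Appl. Probab.} \textbf{20} 371--390.

\bibitem{Sm88} Smith, R.L. (1988). A counterexample concerning the extremal index. \emph{Adv. in Appl. Probab.} \textbf{20} 681--683.

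\bibitem{Sm92} Smith, R.L. (1992). The extremal index for a Markov chain. \emph{J. Appl. Probab.} \textbf{29} 37--45.

\bibitem{Zw} Zweim\"uller, R. (2018). Hitting times and positions in rare events. arXiv:1810.10381.

\end{thebibliography}
\end{document}
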